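\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the Dixmier-Malliavin theorem\\ for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Francis proved that the test functions on a Lie groupoid are finite sums of convolutions of test functions, with control on the supports of the factors. His proof quotes a difficult lemma of Dixmier and Malliavin about the delta distribution on the line. We give a short, self-contained proof of the full theorem. In place of that lemma, we observe that a factorization along a flow with a $C^n$ kernel can be perturbed, by as little as we like, into one with a $C^{n+1}$ kernel. This takes one integration by parts. No Fourier analysis, complex analysis or distribution theory is needed.
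\end{abstract}

\section{Introduction}

Is every test function on $\R^n$ the convolution of two others? The question was raised by Ehrenpreis~\cite{Ehrenpreis} in 1960. Counterexamples were found by Rubel, Squires and Taylor~\cite{RST} for $n\geq 3$ and by Dixmier and Malliavin~\cite{DM} for $n=2$, while Yulmukhametov~\cite{Yul} showed that there are none for $n=1$. Once finite sums of convolutions are allowed, the obstruction disappears on every Lie group.

\begin{thm}[3.1 Th\'eor\`eme, \cite{DM}]\label{group}
If $W$ is a neighbourhood of the identity in a Lie group $G$, then each $\varphi\in C_c^\infty(G)$ is a finite sum of convolutions $f*\psi$ of test functions with $\supp f\subseteq W$ and $\supp\psi\subseteq\supp\varphi$.
\end{thm}

Francis extended this to Lie groupoids. Our purpose is to give a simpler proof of his theorem, which contains Theorem~\ref{group} as the case of a single unit.

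\begin{thm}[Theorem 2, \cite{Francis}]\label{main}
Suppose $G$ is a Lie groupoid with a Haar system, $W$ is a neighbourhood of its unit space, and $\varphi\in C_c^\infty(G)$. There are finitely many $f_i,\psi_i\in C_c^\infty(G)$ such that
\[ \varphi=f_1*\psi_1+\dots+f_N*\psi_N,\qquad \supp f_i\subseteq W,\qquad \supp\psi_i\subseteq\supp\varphi. \]
\end{thm}

We also obtain the two refinements given in \cite{Francis}: the theorem holds for any action of $G$ on a manifold, and $W$ need only contain a certain compact set of units. See Theorems~\ref{action} and~\ref{precise}.

The earlier proofs known to us have an analytic half and a geometric half. The difficulty lies in the analytic half, namely \cite[2.5 Lemme]{DM}. This writes the delta distribution on $\R$ as $g+\sum_j a_jf^{(j)}$, where $f$ and $g$ are test functions and the $a_j$ decay at any prescribed rate. Francis quotes this lemma. So do Lescure and Vassout~\cite[Theorem 5]{LV}, who at about the same time proved a version of Theorem~\ref{main} for test densities on groupoids with compact unit space. Dixmier and Malliavin obtain $f$ by cutting off the Fourier transform of $1/\prod_j(1+x^2/\lambda_j^2)$; see also Casselman's exposition~\cite{Casselman}. The simplest treatment we know is that of Hegde~\cite{Hegde}. It uses Hadamard's factorization theorem to produce the product, a contour shift in showing that its reciprocal is a Schwartz function, derivative bounds uniform in the $\lambda_j$ to control the cutoff, and a diagonal argument to select the coefficients.

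We use neither the lemma nor these tools. Instead of forming an infinite product and then cutting off, we introduce one first-order factor at a time and cut it off immediately. Every stage is then an exact factorization with compact supports. Passing to the next stage gains a derivative and depends on a parameter $\epsilon$. All we need to know about this step is that its effect tends to zero with $\epsilon$, so no estimate has to be uniform from one stage to the next.

The ingredients have precedents. Applying to $\varphi$ an infinite product of differential operators close to the identity is the idea of \cite{DM}. Such products were used by Hirschman and Widder~\cite{HW} to invert infinite convolutions of one-sided exponentials, and Hegde also extracts one derivative at a time from exponential kernels. Infinite convolution is a classical source of test functions~\cite[Section 1.3]{Hormander}. Successive small corrections by an approximate identity go back to Cohen's factorization theorem~\cite{Cohen}. Our contribution is the iteration in Section~\ref{sec:line}, which we have not seen elsewhere. The geometric half is a shortened form of the argument in \cite{DM,Francis}.

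The paper is arranged as follows. Section~\ref{sec:line} proves factorization along a flow and contains all of the analysis. Section~\ref{sec:prelim} fixes notation for Lie groupoids. Section~\ref{sec:relate} converts convolutions along several flows into one convolution on the groupoid by a change of variables. Section~\ref{sec:proof} deduces the main theorem.

\section{Factorization for $\R$ actions}\label{sec:line}

Let $X$ be a complete vector field on a manifold $M$, with flow $e^{\tau X}$. A bounded, measurable, compactly-supported function $f$ on $\R$ acts on $C_c^\infty(M)$ by
\begin{equation}\label{Rint}
(\pi(f)\psi)(m)=\int_\R f(\tau)\,\psi(e^{-\tau X}m)\,d\tau .
\end{equation}
Fubini's theorem gives $\pi(f)\pi(g)=\pi(f*g)$. In particular, these operators commute. The goal of this section is the following form of \cite[Theorem 3]{Francis}.

\begin{thm}\label{line}
Given $\varphi\in C_c^\infty(M)$ and $a>0$, there are $f,g\in C_c^\infty(\R)$ supported in $[0,a]$ and $\psi\in C_c^\infty(M)$ supported in $\supp\varphi$ such that
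\begin{equation}\label{fact}
\varphi=\pi(f)\psi+\pi(g)\varphi .
\end{equation}
\end{thm}

The idea is to invert $1+\epsilon X$ using the kernel $\epsilon^{-1}e^{-\tau/\epsilon}$ on $\tau\geq0$. This kernel is not compactly-supported, but truncating it costs only a small, smooth error. Given $c>0$, fix $\chi\in C_c^\infty(\R)$ that is supported in $(-c,c)$ and equals $1$ near $0$. For $\epsilon>0$, put
\[
q_\epsilon(\tau)=\epsilon^{-1}e^{-\tau/\epsilon}\chi(\tau),\qquad
r_\epsilon(\tau)=-e^{-\tau/\epsilon}\chi'(\tau)\qquad(\tau\geq0),
\]
and let both functions vanish for $\tau<0$. Their supports lie in $[0,c)$. We write $\|\cdot\|_n$ for the $C^n$ norm, the supremum of all derivatives of order at most $n$.

\begin{lemma}\label{kernels}\leavevmode
\begin{enumerate}[\upshape(a)]
\item $\pi(q_\epsilon)(\psi+\epsilon X\psi)=\psi-\pi(r_\epsilon)\psi$ for all $\psi\in C_c^\infty(M)$.
\item $r_\epsilon$ is smooth, and $\|r_\epsilon\|_n\to0$ as $\epsilon\to0$, for each $n$.
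\item If $f\in C_c^n(\R)$, then $f*q_\epsilon\in C_c^{n+1}(\R)$, and $\|f*q_\epsilon-f\|_n\to0$ as $\epsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate the following identity over $\tau\geq0$:
\[
-\frac{d}{d\tau}\Big[e^{-\tau/\epsilon}\chi(\tau)\,\psi(e^{-\tau X}m)\Big]
=q_\epsilon(\tau)\,(\psi+\epsilon X\psi)(e^{-\tau X}m)+r_\epsilon(\tau)\,\psi(e^{-\tau X}m).
\]

For (b), note that $\chi'$ vanishes on some interval $[0,\eta]$ with $\eta>0$. Hence $r_\epsilon$ is smooth and $\|r_\epsilon\|_n=O(\epsilon^{-n}e^{-\eta/\epsilon})$.

For (c), the first $n$ derivatives may be placed on $f$, so we can assume $n=0$. We have
\[
(f*q_\epsilon)(\tau)
=\int_{-\infty}^{\tau}\epsilon^{-1}e^{-(\tau-\sigma)/\epsilon}\chi(\tau-\sigma)f(\sigma)\,d\sigma
=\int_0^\infty e^{-\sigma}\chi(\epsilon\sigma)f(\tau-\epsilon\sigma)\,d\sigma .
\]
The first integral is $C^1$ in $\tau$ by the Leibniz rule. The second tends to $f(\tau)$ uniformly in $\tau$, by uniform continuity of $f$ and dominated convergence.
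\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
For functions on $M$ supported in $\supp\varphi$, compute $\|\cdot\|_n$ in a fixed finite family of closed coordinate balls whose interiors cover $\supp\varphi$. Call a triple $(f,g,\psi)$ \emph{admissible} if it satisfies \eqref{fact} and
\begin{itemize}
\item $f$ is bounded and measurable, $g$ is smooth, and both are supported in $[0,a)$;
\item $\psi$ is smooth and supported in $\supp\varphi$.
\end{itemize}

Given an admissible triple, choose $c\in(0,a)$ so that $f$ and $g$ are supported in $[0,a-c]$. With $q_\epsilon$ and $r_\epsilon$ defined using this $c$, set
\begin{equation}\label{step}
\tilde f=f*q_\epsilon,\qquad \tilde g=g+r_\epsilon-g*r_\epsilon,\qquad \tilde\psi=\psi+\epsilon X\psi .
\end{equation}
The new triple is admissible for every $\epsilon>0$. Indeed, the conditions on regularity and supports are clear, and Lemma~\ref{kernels}(a), commutativity and \eqref{fact} give
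\[
\pi(\tilde f)\tilde\psi
=\big(1-\pi(r_\epsilon)\big)\pi(f)\psi
=\big(1-\pi(r_\epsilon)\big)\big(1-\pi(g)\big)\varphi
=\varphi-\pi(\tilde g)\varphi .
\]
Moreover, if $f$ is $C^n$, then parts (b) and (c) of the lemma show that $\tilde f$ is $C^{n+1}$ and that
\[
\|\tilde f-f\|_n+\|\tilde g-g\|_n+\|\tilde\psi-\psi\|_n\longrightarrow0\qquad\text{as }\epsilon\to0 .
\]

Now we iterate. Lemma~\ref{kernels}(a), with $c=a$ and $\epsilon=1$, says that $(q_1,r_1,\varphi+X\varphi)$ is admissible. Apply \eqref{step} once to get an admissible triple $(f_0,g_0,\psi_0)$. Here $f_0$ is continuous, being a convolution of two bounded functions of compact support. Applying \eqref{step} repeatedly, each time with $\epsilon$ small enough, we get admissible triples $(f_n,g_n,\psi_n)$ with $f_n$ of class $C^n$ and
\[
\|f_{n+1}-f_n\|_n+\|g_{n+1}-g_n\|_n+\|\psi_{n+1}-\psi_n\|_n\leq2^{-n}.
\]
For each $j$, the three sequences, taken from index $j$ onwards, are Cauchy in $C^j$. Their limits $f,g,\psi$ are therefore smooth. They are supported in the closed sets $[0,a]$, $[0,a]$ and $\supp\varphi$ respectively, and \eqref{fact} passes to the limit by uniform convergence.
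\end{proof}

\begin{rmk}
If $\epsilon_1,\epsilon_2,\dots$ are the successive parameters, then the construction gives $\psi=\prod_j(1+\epsilon_jX)\varphi$ and $f=q_{\epsilon_1}*q_{\epsilon_2}*\cdots$, each factor having its own cutoff. Without the cutoffs, $f$ would be a kernel of the type studied in \cite{HW}. The term $\pi(g)\varphi$ is the price of compact support.
\end{rmk}

\section{Preliminaries on Lie groupoids}\label{sec:prelim}

We keep the conventions of \cite{Francis}. Let $G\rightrightarrows B$ be a (Hausdorff) Lie groupoid with source $s$ and target $t$, and regard $B$ as the submanifold of units. The product $\gamma_1\gamma_2$ is defined when $s(\gamma_1)=t(\gamma_2)$. The source fibres $G_b=s^{-1}(b)$ have dimension $k$.

\subsection*{Haar systems and actions}

We fix a \emph{Haar system}, that is, a right-invariant family of measures $\lambda_b$ on the fibres $G_b$ with the following smoothness property. Suppose that $V\subseteq\R^k$ and $U\subseteq B$ are open, and that $u$ is a diffeomorphism of $V\times U$ onto an open subset of $G$ with $s(u(\tau,b))=b$. Then $u(\cdot,b)$ pulls $\lambda_b$ back to $J(\tau,b)\,d\tau$, where $J$ is a smooth, positive function on $V\times U$.

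A \emph{$G$-space} is a manifold $M$ with a smooth map $\mu:M\to B$ and a smooth product $\gamma\cdot m\in M$, defined when $s(\gamma)=\mu(m)$, that satisfies
\[
\mu(\gamma\cdot m)=t(\gamma),\qquad \mu(m)\cdot m=m,\qquad (\gamma_1\gamma_2)\cdot m=\gamma_1\cdot(\gamma_2\cdot m).
\]
From now on, $\pi$ denotes the action of $C_c^\infty(G)$ on $C_c^\infty(M)$ given by
\begin{equation}\label{Gint}
(\pi(f)\psi)(m)=\int_{G_{\mu(m)}}f(\gamma^{-1})\,\psi(\gamma\cdot m)\,d\lambda_{\mu(m)}(\gamma).
\end{equation}
When $G$ acts on $M=G$ by multiplication, with $\mu=t$, this formula is the definition of the convolution $f*\psi$.

\subsection*{Flows of Lie algebroid sections}

The \emph{Lie algebroid} of $G$ is the vector bundle $AG=\ker(ds)|_B$. Right translation extends a section $X$ of $AG$ to a right-invariant vector field on $G$, tangent to the source fibres, which we also call $X$. We need one standard fact (compare \cite[Section 3]{Francis}).

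\begin{propn}\label{flows}
If $X\in C_c^\infty(B,AG)$, then $X$ is complete on $G$, and every $G$-space $M$ carries a complete vector field $X^M$ such that
\begin{equation}\label{equivariant}
e^{\tau X^M}(\gamma\cdot m)=(e^{\tau X}\gamma)\cdot m\qquad\text{whenever } s(\gamma)=\mu(m).
\end{equation}
\end{propn}

\begin{proof}
The integral curves that start at units outside a compact set are constant. Hence those starting at units all exist on a common interval around $0$. By right-invariance, $\tau\mapsto(e^{\tau X}t(\gamma))\gamma$ is an integral curve through $\gamma$. So all integral curves exist on that interval, and $X$ is complete.

Put $\Phi_\tau(m)=(e^{\tau X}\mu(m))\cdot m$. Then $\Phi_\tau(\gamma\cdot m)=\big((e^{\tau X}t(\gamma))\gamma\big)\cdot m=(e^{\tau X}\gamma)\cdot m$. Taking $\gamma=e^{\sigma X}\mu(m)$ gives $\Phi_\tau\Phi_\sigma=\Phi_{\tau+\sigma}$. Thus $\Phi$ is a flow, and we let $X^M$ be its generator.
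\end{proof}

\section{Passing from $\R$ actions to groupoid actions}\label{sec:relate}

Let $M$ be a $G$-space. Given $X_1,\dots,X_k\in C_c^\infty(B,AG)$, we write $\pi_i$ for the action \eqref{Rint} associated to $X_i^M$. The next lemma plays the role of \cite[Section 4]{Francis}. We place the cutoff $\rho$ outside the convolutions, where it can also serve as part of a partition of unity. It is then enough to work near a single unit.

\begin{lemma}\label{chart}
Let $W\subseteq G$ be an open set containing a unit $b_0$. There are $X_1,\dots,X_k\in C_c^\infty(B,AG)$, a number $a>0$ and an open neighbourhood $U$ of $b_0$ in $B$ with the following property. For any $\rho\in C_c^\infty(U)$ and any $h_1,\dots,h_k\in C_c^\infty(\R)$ supported in $[0,a]$, there is an $f\in C_c^\infty(G)$ supported in $W$ such that
\[
(\rho\circ\mu)\,\pi_1(h_1)\cdots\pi_k(h_k)\psi=\pi(f)\psi\qquad\text{for all }\psi\in C_c^\infty(M).
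\]
\end{lemma}

\begin{proof}
Choose the $X_i$ so that their values at $b_0$ form a basis of the fibre $A_{b_0}G$, and define $u:\R^k\times B\to G$ by
\[ u(\tau,b)=e^{-\tau_kX_k}\cdots e^{-\tau_1X_1}b . \]
Then $s(u(\tau,b))=b$, $u(0,b)=b$ and $\partial_{\tau_i}u(0,b_0)=-X_i(b_0)$. Since $T_{b_0}G=A_{b_0}G\oplus T_{b_0}B$, the differential of $u$ at $(0,b_0)$ is invertible. So $u$ maps some neighbourhood $\Omega=(-2a,2a)^k\times U$ of $(0,b_0)$ diffeomorphically onto an open subset of $W^{-1}$. Let $J$ be the density of the Haar system in these coordinates. Define
\[
f\big(u(\tau,b)^{-1}\big)=\frac{\rho(b)\,h_1(\tau_1)\cdots h_k(\tau_k)}{J(\tau,b)}\qquad\text{for }(\tau,b)\in\Omega,
\]
and put $f=0$ elsewhere. The right side is smooth and compactly-supported in $\Omega$, so $f\in C_c^\infty(G)$ and $\supp f\subseteq W$.

Let $m\in M$ and $b=\mu(m)$. If $b\notin U$, both sides of the asserted identity vanish at $m$. If $b\in U$, substituting $\gamma=u(\tau,b)$ in \eqref{Gint} gives
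\[
(\pi(f)\psi)(m)=\rho(b)\int_{\R^k}h_1(\tau_1)\cdots h_k(\tau_k)\,\psi\big(u(\tau,b)\cdot m\big)\,d\tau .
\]
By \eqref{equivariant}, we have $u(\tau,b)\cdot m=e^{-\tau_kX_k^M}\cdots e^{-\tau_1X_1^M}m$. The integral is therefore equal to $(\pi_1(h_1)\cdots\pi_k(h_k)\psi)(m)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first prove the version for actions.

\begin{thm}\label{action}
Let $M$ be a $G$-space, let $\varphi\in C_c^\infty(M)$, and let $W\subseteq G$ be an open set containing $\mu(\supp\varphi)$. There are finitely many $f_i\in C_c^\infty(G)$ and $\psi_i\in C_c^\infty(M)$ such that
\[ \varphi=\pi(f_1)\psi_1+\dots+\pi(f_N)\psi_N,\qquad \supp f_i\subseteq W,\qquad \supp\psi_i\subseteq\supp\varphi. \]
\end{thm}

\begin{proof}
Cover the compact set $\mu(\supp\varphi)$ by finitely many of the neighbourhoods $U$ supplied by Lemma~\ref{chart}, and take a subordinate partition of unity on that set. This writes $\varphi$ as a finite sum of functions $(\rho\circ\mu)\varphi$ with $\rho\in C_c^\infty(U)$. It suffices to factor one of them. Let $X_1,\dots,X_k$ and $a$ be the data that come with $U$.

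Apply Theorem~\ref{line} to $\varphi$ and $X_1^M$. Apply it again, with $X_2^M$, to each of the two functions on $M$ that appear on the right of \eqref{fact}, and continue up to $X_k^M$. This expresses $\varphi$ as a sum of $2^k$ terms
\[ \pi_1(h_1)\cdots\pi_k(h_k)\psi, \]
where the $h_i\in C_c^\infty(\R)$ are supported in $[0,a]$ and $\psi\in C_c^\infty(M)$ is supported in $\supp\varphi$. Multiply this identity by $\rho\circ\mu$. By Lemma~\ref{chart}, each term becomes $\pi(f)\psi$ for some $f\in C_c^\infty(G)$ supported in $W$.
\end{proof}

Taking $M=G$ and $\mu=t$ gives the following statement, and with it Theorem~\ref{main}.

\begin{thm}\label{precise}
Let $\varphi\in C_c^\infty(G)$, and let $W\subseteq G$ be an open set containing $t(\supp\varphi)$. Then $\varphi=f_1*\psi_1+\dots+f_N*\psi_N$ for some $f_i,\psi_i\in C_c^\infty(G)$ with $\supp f_i\subseteq W$ and $\supp\psi_i\subseteq\supp\varphi$. \qed
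\end{thm}

\end{document}
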